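\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{On Valtr's Theorem for Holes in $k$-Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A planar point set is $k$-convex if none of its triangles has more than $k$ of its points inside.
Valtr proved that every sufficiently large $k$-convex set contains an empty convex $n$-gon.
The known upper bounds on the required number of points are doubly exponential, while the known lower bounds are singly exponential.

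We show that the doubly exponential bound is the correct one.
Namely, for all $k,n\geq 400$, the largest $k$-convex set with no empty convex $n$-gon has $2^{\binom{k+n}{k}^{\Theta(1)}}$ points.
In particular, there are sets of $N$ points in which every empty convex polygon has $O(\log\log N)$ vertices and every triangle contains $O(\log\log N)$ points.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a finite set of points in the plane in \emph{general position}, that is, with no three collinear.
A \emph{triangle} of $P$ is a triangle with vertices in $P$.
An \emph{$n$-hole} of $P$ is a set of $n$ points of $P$ forming a convex polygon with no point of $P$ in its interior.
Erd\H{o}s and Szekeres \cite{ES} proved that every large set contains a convex $n$-gon, and Erd\H{o}s later asked the same question for holes.
The answer is positive for $n\leq 6$ \cite{Gerken,Nicolas}, but Horton \cite{Horton} built arbitrarily large sets with no $7$-hole.

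Horton's sets have triangles containing a constant fraction of all the points.
The following notion measures how far such crowding can be avoided.\footnote{The term \emph{$k$-convex} is also used for an unrelated notion defined by polygonizations. All logarithms in this paper are to base $2$.}

\begin{definition}
A set $P$ in general position is \emph{$k$-convex} if every triangle of $P$ has at most $k$ points of $P$ in its interior.
Let $N(k,n)$ be the maximum size of a $k$-convex set with no $n$-hole.
\end{definition}

K\'arolyi, Pach, and T\'oth \cite{KPT} showed that $N(1,n)$ is finite.
It is exponential in $n$, and its exact value was found by Valtr, Lippner, and K\'arolyi \cite{VLK}.
In 2002, Valtr \cite{Valtr02} proved that $N(k,n)$ is finite for all $k$ and $n$.
Kun and Lippner \cite{KL} gave a doubly exponential bound.
Valtr \cite{Valtr07} then derived the following from his theorem on open caps and cups, and \v{C}ern\'y \cite{Cerny} simplified the proof and slightly improved the bound.

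\begin{theorem}[Valtr \cite{Valtr07}]
\label{thm:valtr}
For any $k\geq 1$ and $n\geq 3$, we have $\log N(k,n)\leq \binom{k+n}{k+2}$.
\end{theorem}

The theorem on open caps and cups has a doubly exponential lower bound as well \cite{Valtr07}, but that construction does not control triangles.
As far as we know, no lower bound on $N(k,n)$ better than exponential in $k+n$ has been given.
We close this gap, up to the constant in the top exponent.

\begin{theorem}[Main Theorem]
\label{thm:main}
For any $k,n\geq 400$, we have
\[
\binom{k+n}{k}^{1/4000}\leq \log N(k,n)\leq \binom{k+n}{k}^{2}.
\]
In particular, $N(n,n)=2^{2^{\Theta(n)}}$.
\end{theorem}

The upper bound is a restatement of Theorem \ref{thm:valtr}, and the lower bound is new.
No relation between $k$ and $n$ is assumed, and we have not optimized the constants.
The same construction gives the following tradeoff between holes and triangles.

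\begin{theorem}
\label{thm:tradeoff}
For any integers $N\geq 4$ and $h\geq 1$, there is a set of $N$ points in general position in which every hole has at most $288h+24$ vertices and every triangle contains at most $216h(\log N)^{2/h}$ points.
\end{theorem}

So holes of bounded size are compatible with polylogarithmically many points in every triangle.
By Theorem \ref{thm:valtr}, any $N$ points with no $n$-hole span a triangle containing at least $(\log N)^{1/(n-2)}-n$ points, so the exponent $2/h$ has the right order.
For $h=\lceil\log\log N\rceil$, both quantities in Theorem \ref{thm:tradeoff} are $O(\log\log N)$.
This is also optimal, since Theorem \ref{thm:valtr} gives $k+n\geq\log\log N(k,n)$.

\begin{remark}
Bialostocki, Dierker, and Voxman \cite{BDV} conjectured that every large set contains a convex $n$-gon whose number of interior points is divisible by $q$.
Let $n\geq 400$, $q\geq 400n$, and $k=\lfloor (q-1)/(n-2)\rfloor$.
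In a $k$-convex set with no $n$-hole, every convex $n$-gon has between $1$ and $q-1$ interior points.
By Theorem \ref{thm:main}, any threshold for their conjecture must therefore exceed $2^{(q/n^2)^{n/4000}}$.
\end{remark}

Our sets are binary trees of nested clusters.
The leaves are in convex position, and the other points are placed so as to block holes.
Building a point set from small affine copies of another one is a classical idea, used for example in \cite{Valtr07}, and we use Horton sets as a building block.
The main point is that the directions of the blocking points can be scheduled so that the tree has exponential depth, while each triangle meets only a few of them.

Section \ref{sec:model} describes a combinatorial model, in which such a schedule is a word with two parameters, its \emph{load} and its longest \emph{staircase}.
Section \ref{sec:words} constructs long words for which both parameters are small.
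Section \ref{sec:points} turns a word into a point set.
Finally, Section \ref{sec:holes} bounds the triangles by the load and the holes by the staircases, and proves Theorems \ref{thm:main} and \ref{thm:tradeoff}.

\section{A combinatorial model of nested clusters}
\label{sec:model}

A \emph{word} is a sequence $w=w_1w_2\cdots w_m$ whose set of values is $\{1,\dots,D\}$ for some $D$.
We call the indices \emph{positions} and the values \emph{letters}.
Later a position will stand for a direction and a letter for a scale, with larger letters standing for smaller scales.

\begin{definition}
For a letter $t$, let $e(t)$ be the last position whose letter is at most $t$.
The \emph{load} of $w$ is
\[
L(w)=\max_t\,\bigl|\{p\leq e(t): w_p\geq t\}\bigr|.
\]
\end{definition}

In particular, no letter occurs more than $L(w)$ times.

\begin{definition}
\label{def:stair}
A \emph{staircase} of $w$ is an increasing or decreasing sequence of positions $x_1,\dots,x_r$ whose letters $t_i=w_{x_i}$ satisfy the following.
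\begin{itemize}
\item We have $t_1<t_2<\cdots<t_r$.
\item For every $i$, no position strictly between $x_1$ and $x_i$ has its letter in the interval $(t_i,t_r]$.
\end{itemize}
Let $\lambda(w)$ be the maximum length of a staircase of $w$.
\end{definition}

Any subsequence of a staircase is a staircase, and it remains one when other positions are deleted from the word.
A similar notion underlies Wilber's second lower bound for binary search trees \cite{Wilber}, though we use no result from there.

\begin{definition}
\label{def:fork}
A \emph{forked word} is a word with some letters designated as \emph{forks}, so that every fork $t$ satisfies the following.
\begin{enumerate}
\item The letter $t$ occurs at exactly one position $j(t)$, and every letter to the right of that position is larger than $t$.
\item The letter at position $j(t)-1$ is $t+1$.
\end{enumerate}
The other letters are \emph{ordinary}.
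\end{definition}

If $t$ is a fork, then all smaller letters occur only to the left of $j(t)$.
Also, $t+1$ is ordinary, because a smaller letter follows it.
The geometric part of the paper is the proof of the next statement.

\begin{theorem}
\label{thm:realize}
For any forked word $w$ with $f$ forks, there is a $12L(w)$-convex set of at least $2^f$ points in which every hole has at most $48\lambda(w)+24$ vertices.
\end{theorem}

\section{Words with short staircases}
\label{sec:words}

Call a word with letters $1,\dots,B$ \emph{ordered} if the last occurrences of $1,2,\dots,B$ appear in this order.
The word $I_B=1\,2\cdots B$ is ordered, with $L(I_B)=1$ and $\lambda(I_B)\leq B$.
We first construct ordered words at the other extreme, with polynomial load and bounded staircases.

\begin{definition}
Let $T_0=1$.
Given $T_j$ with largest letter $s-1$, let $E$ be obtained from $T_j$ by inserting the letter $s$ at both ends and between every two consecutive positions.
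Let $F$ be obtained from $T_j$ by adding $s$ to every letter.
Define $T_{j+1}$ as the concatenation $FEF$.
\end{definition}

For example,
\[
T_1=3\;\,212\;\,3,\qquad T_2=76567\;\,43424142434\;\,76567.
\]

\begin{lemma}
\label{lem:T}
The word $T_j$ is ordered and has $B=2^{j+1}-1$ letters.
It satisfies $L(T_j)\leq B^2$ and $\lambda(T_j)\leq 3$.
\end{lemma}

\begin{proof}
By induction, $T_j$ is an ordered palindrome with $B$ letters and length $(4^{j+1}-1)/3\leq B^2$.
This bounds the load.
It also shows that for $t<B$, the letter $t+1$ occurs on both sides of every occurrence of $t$.

Say that a staircase $x_1,\dots,x_r$ has \emph{ceiling} $t^*$ if $t^*>t_r$ is a letter of the word and, for every $i$, no position strictly between $x_1$ and $x_i$ has its letter in $(t_i,t^*]$.
Removing the last position of a staircase leaves a staircase with a ceiling.
So it is enough to show that a staircase with a ceiling has length at most $2$.

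This is clear for $T_0$.
Assume it for $T_j$, and suppose that $T_{j+1}=FEF$ has a staircase of length $r\geq 3$ with ceiling $t^*$.
If $t^*<s$, then the staircase and its ceiling belong to the copy of $T_j$ inside $E$, a contradiction.
So $t^*\geq s$.
If $t_2<s$, then $x_1$ and $x_2$ both lie in $E$ and have a letter $s\in(t_2,t^*]$ between them.
So $t_2\geq s$, and $x_3,\dots,x_r$ lie in the copies of $F$.

Suppose that some $x_i$ lies in a copy of $F$ that does not contain $x_1$.
The letter $t_i+1\leq t^*$ occurs in that copy on both sides of $x_i$.
Hence it occurs between $x_1$ and $x_i$, which is impossible.
Taking $i=3$ shows that $x_1$ lies in a copy of $F$.
Then all the letters $t_i$ exceed $s$, and the whole staircase lies in that copy.
This contradicts the inductive hypothesis.
\end{proof}

Next we nest an ordered word inside itself.
The number of forks multiplies at each step, while the two parameters only grow additively.

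\begin{definition}
Let $U$ be an ordered word with $B$ letters, and let $W$ be a word with $D$ letters.
The word $U[W]$ is obtained from $U$ as follows.
For each $1\leq i\leq B$, replace every occurrence of $i$ by $i(D+1)$.
Immediately after the last of these occurrences, insert a copy of $W$ with $(i-1)(D+1)$ added to every letter.

Define $W_0=1$ and $W_h=U[W_{h-1}]$.
The copies of $W_i$ that arise in $W_h$ through this recursion are its \emph{blocks of rank $i$}.
The letters of the blocks of rank $0$ are designated as forks.
\end{definition}

For example, $U=1\,2$ gives $W_1=2\,\mathbf{1}\,4\,\mathbf{3}$ and $W_2=5\;2\;\mathbf{1}\;4\;\mathbf{3}\;10\;7\;\mathbf{6}\;9\;\mathbf{8}$, with the forks in bold.

\begin{lemma}
\label{lem:nest}
Let $U$ be an ordered word with $B$ letters and $\lambda(U)\leq\lambda$, where $\lambda\geq 2$.
For any $h\geq 1$, the word $W_h$ is a forked word with $B^h$ forks, and
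\[
L(W_h)\leq hL(U)+1,\qquad \lambda(W_h)\leq 2h\lambda.
\]
\end{lemma}

\begin{proof}
Since $U$ is ordered, induction on $h$ shows that every block $K$ of rank less than $h$ has the following properties.
\begin{enumerate}
\item The letters of $K$ form an interval of integers, and they occur nowhere outside $K$.
\item Every letter to the right of $K$ is larger than all the letters of $K$.
\item The letter immediately before $K$ is one more than the largest letter of $K$.
\end{enumerate}
For the $B^h$ blocks of rank $0$, these give the conditions of Definition \ref{def:fork}.

For the load, we show that $L(U[W])\leq L(U)+L(W)$.
Let $t$ be either $i(D+1)$ or a letter of the $i$th copy of $W$.
In both cases $e(t)$ lies in the $i$th copy.
Consider the positions $p\leq e(t)$ with letter at least $t$.
None lies in another copy of $W$, and at most $L(W)$ lie in the $i$th copy.
The rest come from letters of $U$ that are at least $i$ and lie no later than the last $i$, so there are at most $L(U)$ of them.

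Now take a staircase $x_1,\dots,x_r$ of $W_h$.
We claim that every block $K$ that it meets contains $x_1$ or $x_r$.
Assume otherwise, and let $x_i$ lie in $K$.
By (1), the letter $t_1$ is smaller and the letter $t_r$ is larger than all the letters of $K$.
By (2), the position $x_1$ is to the left of $K$.
By (3), the position immediately before $K$ has its letter in $(t_i,t_r]$.
That position is not $x_1$, so it lies strictly between $x_1$ and $x_i$, a contradiction.

So the staircase meets at most two blocks of each rank, and there is only one block of rank $h$.
In a block of positive rank, the positions outside its smaller blocks spell $U$, up to an increasing relabeling of the letters.
The staircase uses at most $\lambda$ of these positions.
Therefore $r\leq (2h-1)\lambda+2\leq 2h\lambda$.
\end{proof}

\section{The point set of a forked word}
\label{sec:points}

Fix a forked word $w=w_1\cdots w_m$ with letters $1,\dots,D$ and $f$ forks.
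Let $\eps>0$ be sufficiently small in terms of $w$.
All implied constants in this section depend only on $w$.

A \emph{signed position} is an element $x$ of $\{\pm1,\dots,\pm m\}$, and we put $w_x=w_{|x|}$.
Write $S_s$ for the shear $(X,Y)\mapsto(X,Y+sX)$, and note that $S_sS_{s'}=S_{s+s'}$.

\begin{definition}
Let $Q_{D+1}=\{(0,0)\}$.
For $t=D,D-1,\dots,1$, define $Q_t$ as follows (see Figure \ref{fig:levels}).
\begin{itemize}
\item If $t$ is ordinary, let
\[
Q_t=\eps Q_{t+1}\cup\bigl\{(\sgn(x)10^{|x|},1): w_x=t\bigr\}.
\]
\item If $t$ is a fork, let
\[
Q_t=\bigcup_{\eta=\pm1}\Bigl((\eta,0)+\eps S_{\eta 10^{-j(t)}}(Q_{t+1})\Bigr).
\]
\end{itemize}
The affine copies of $Q_t$ that arise in $Q_1$ through this recursion are the \emph{clusters of level $t$}.
A cluster of an ordinary level consists of one \emph{child} cluster and a \emph{row}, which has one point for each signed position with letter $t$.
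A cluster of a fork level consists of two children.
The $2^f$ clusters of level $D+1$ are single points, called \emph{leaves}.
\end{definition}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) ellipse (0.4 and 0.12);
\foreach \x in {-2.4,-0.7,0.7,2.4}{
  \draw[dotted] (0,0)--(\x,1.4);
  \fill (\x,1.4) circle (2pt);}
\node at (0,-0.6) {child};
\node at (0,1.8) {row};
\begin{scope}[xshift=7cm]
\draw[dotted] (-1.6,0.3)--(1.6,0.3);
\draw[rotate around={-20:(-1.6,0.3)}] (-1.6,0.3) ellipse (0.45 and 0.1);
\draw[rotate around={20:(1.6,0.3)}] (1.6,0.3) ellipse (0.45 and 0.1);
\node at (-1.6,-0.6) {child};
\node at (1.6,-0.6) {child};
\end{scope}
\end{tikzpicture}
\caption{A cluster of an ordinary level (left) and of a fork level (right).}
\label{fig:levels}
\end{figure}

Each row is collinear.
Horton's construction works with any prescribed distinct first coordinates and arbitrarily small second coordinates \cite{Horton,Valtr92}.
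So any finite collinear set has an arbitrarily small perturbation that is in general position and has no $7$-hole.
We apply this to every row.
We then perturb all the points once more, preserving the order type of each row, to reach general position.
Each point is moved by at most $\eps^{D+1}$ in total.
Call the resulting set $P$, and keep the names cluster, row, and leaf for the perturbed objects.

We study $P$ by looking at it from one of its leaves.

\begin{definition}
\label{def:view}
Fix a leaf $z$, and let $P=C_1\supset C_2\supset\cdots\supset C_{D+1}=\{z\}$ be the clusters containing it.
For a fork $t$, let $\eta_t$ be the sign of the child $C_{t+1}$ of $C_t$.
A point $u\in C_t\setminus C_{t+1}$ has \emph{level} $t(u)=t$.
Its \emph{position} $\pi(u)$ is the signed position that defines it if $t$ is ordinary, and is $-\eta_tj(t)$ if $t$ is a fork.
\end{definition}

In both cases $w_{\pi(u)}=t(u)$.
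So points of different levels have different positions.
The next lemma says that the level gives the distance from $z$, and the position gives the direction.

\begin{lemma}
\label{lem:view}
For any leaf $z$, there are affine coordinates with origin $z$ in which every point $u\neq z$ of $P$ has the form
\[
u=\eps^{t(u)-1}\bigl(v_{\pi(u)}+O(\eps)\bigr).
\]
Here $v_x$ is a vector independent of $\eps$, and it is a positive multiple of $(\sgn(x)10^{|x|},y_x)$ for some $y_x\in[8/9,10/9]$.
\end{lemma}

\begin{proof}
Let $s_t=\sum\eta_i10^{-j(i)}$, where the sum runs over the forks $i<t$.
Before the perturbation, $C_t$ is a translate of $\eps^{t-1}S_{s_t}(Q_t)$.
Move $z$ to the origin and apply $S_{-s_{D+1}}$.

Let $u$ have level $t$ and let $p=|\pi(u)|$.
The forks $i>t$ have distinct positions $j(i)>p$ by Definition \ref{def:fork}.
So $\theta=s_{t+1}-s_{D+1}$ satisfies $|\theta|\leq 10^{-p}/9$.

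If $t$ is ordinary, then $s_t=s_{t+1}$.
In the coordinates of $Q_t$, the vector from $z$ to $u$ is $(\pm10^p,1)+O(\eps)$.
We take
\[
v_{\pi(u)}=S_\theta(\pm10^p,1)=(\pm10^p,\,1\pm\theta10^p).
\]
If $t$ is a fork, then $s_t=s_{t+1}-\eta_t10^{-p}$.
In the coordinates of $Q_t$, the vector from $z$ to $u$ is $(-2\eta_t,0)+O(\eps)$.
We take
\[
v_{\pi(u)}=S_{\theta-\eta_t10^{-p}}(-2\eta_t,0)=2\cdot10^{-p}\,(-\eta_t10^p,\,1-\eta_t\theta10^p).
\]
The perturbation is absorbed by the error term.
\end{proof}

The vectors $v_x$ lie in the open upper half-plane, and the ratio of their first coordinate to their second is strictly increasing in $x$.
There are finitely many such vectors over all leaves, so a single small $\eps$ works in the following lemma.

\begin{lemma}
\label{lem:inside}
Fix a leaf $z$, a level $t$, and a triangle $\Delta$ of $P$.
\begin{enumerate}
\item If $\Delta$ has no vertex in $C_t$, then it contains no point of $C_t$.
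\item Suppose that $t$ is ordinary and that $\Delta$ has no vertex in the row of $C_t$.
A point $g$ of this row is in the interior of $\Delta$ if and only if $\Delta$ has one vertex in $C_{t+1}$ and two vertices $u,u'\notin C_t$ with $\pi(u)<\pi(g)<\pi(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates of Lemma \ref{lem:view}.
The points of $C_t$ have second coordinate $O(\eps^{t-1})$.
The other points have second coordinate at least a positive constant times $\eps^{t-2}$.
This proves (1).

For (2), every vertex of $\Delta$ is either in $C_{t+1}$ or outside $C_t$.
By (1), we may assume that some vertex $q$ is in $C_{t+1}$.
The vertices outside $C_t$ have positions different from $\pi(g)$.

Suppose first that the other two vertices $u,u'$ are outside $C_t$ and satisfy $\pi(u)<\pi(g)<\pi(u')$.
Then $v_{\pi(g)}$ is a combination of $v_{\pi(u)}$ and $v_{\pi(u')}$ with positive coefficients.
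Since $q=O(\eps^t)$, we obtain
\[
g-q=a(u-q)+a'(u'-q),
\]
where $a$ and $a'$ are positive and of order $\eps^{t-t(u)}$ and $\eps^{t-t(u')}$ respectively.
So $a+a'<1$, and $g$ is in the interior of $\Delta$.

In the remaining case, the positions of the vertices outside $C_t$, if there are any, all lie on one side of $\pi(g)$.
Choose a linear function $\varphi$, independent of $\eps$, that is negative at $v_{\pi(g)}$ and positive at every $v_x$ with $x$ on that side.
Then $\varphi(g)$ is negative of order $\eps^{t-1}$.
At each vertex of $\Delta$, the value of $\varphi$ is either positive or $O(\eps^t)$.
So $g\notin\Delta$.
\end{proof}

\section{Triangles and holes}
\label{sec:holes}

We keep the word $w$ and the set $P$ of Section \ref{sec:points}, and write $L=L(w)$ and $\lambda=\lambda(w)$.
We first count the points inside a triangle.

\begin{lemma}
\label{lem:triangle}
The set $P$ is $12L$-convex.
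\end{lemma}

\begin{proof}
Fix a triangle $\Delta$ of $P$.
By Lemma \ref{lem:inside}(1), no leaf is in its interior, so every interior point belongs to a row.
A row has at most $2L$ points.
So the rows containing a vertex of $\Delta$ contribute at most $6L$ interior points.

For each vertex $q$, choose a leaf $z_q$ in the smallest cluster containing $q$.
Then every cluster containing $q$ also contains $z_q$.
Let $g$ be an interior point in the row of a cluster $C$, where this row contains no vertex of $\Delta$.
By Lemma \ref{lem:inside}(2), exactly one vertex $q$ lies in $C$.
We charge $g$ to $q$.

Fix $q$, and take levels and positions with respect to $z_q$.
Let $u,u'$ be the other two vertices.
If $g$ is charged to $q$, then $t(g)>t_0$, where $t_0=\max\{t(u),t(u')\}$, and $\pi(g)$ is strictly between $\pi(u)$ and $\pi(u')$.
Hence $|\pi(g)|\leq e(t_0)$ and $w_{\pi(g)}\geq t_0$.
There are at most $2L$ such signed positions, and the position determines $g$.
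So the three vertices are charged at most $6L$ points in total.
\end{proof}

Now let $H$ be a hole of $P$.
We will use two facts about it.
First, no triangle with vertices in $H$ has a point of $P$ in its interior.
Second, $H$ has at most six points in any row, since seven such points would form a $7$-hole of that row.

The next lemma shows that once a hole has entered a cluster from outside, it cannot branch and then go deeper.

\begin{lemma}
\label{lem:branch}
Let $C$ be a cluster of a fork level $t$.
If $H$ meets both children of $C$ and $H\not\subseteq C$, then $|H\cap C|\leq 12$.
\end{lemma}

\begin{proof}
The children of $C$ have the ordinary level $t+1$.
It is enough to show that $H\cap C$ is contained in their two rows.
Assume otherwise, so that some $q\in H$ lies in a cluster of level $t+2$ inside $C$.
Take positions with respect to a leaf of that cluster.

Choose $u\in H\setminus C$, and choose $u'\in H$ in the child of $C$ that does not contain $q$.
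Then $|\pi(u')|=j(t)$.
The letter at $\pi(u)$ is smaller than $t$, so Definition \ref{def:fork} gives $|\pi(u)|<j(t)-1$.
Let $x=\pm(j(t)-1)$ have the same sign as $\pi(u')$.
Then $x$ is strictly between $\pi(u)$ and $\pi(u')$, and $w_x=t+1$.
By Lemma \ref{lem:inside}(2), the point of position $x$ in the row of $C_{t+1}$ is inside the triangle $quu'$, a contradiction.
\end{proof}

Along a single branch, the points of a hole form staircases.

\begin{lemma}
\label{lem:arm}
If $C$ is a cluster and $H\not\subseteq C$, then $|H\cap C|\leq 24\lambda+12$.
\end{lemma}

\begin{proof}
We may assume that $H$ meets $C$.
Starting from $C$, descend as long as the current cluster has exactly one child that meets $H$.
Let $C^*$ be the cluster where we stop.
Either $C^*$ is a leaf, or $H\cap C^*$ lies in the row of $C^*$, or Lemma \ref{lem:branch} applies to $C^*$.
In each case $|H\cap C^*|\leq 12$.

The other points of $H\cap C$ lie in the rows of the clusters that we passed before reaching $C^*$.
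Let $t_1<\cdots<t_r$ be the levels of those rows that meet $H$.
Each row contributes at most six points, so it remains to show that $r\leq4\lambda$.
Fix $q\in H\cap C^*$, and take positions with respect to a leaf of $C^*$.
Choose a point $u_i\in H$ in the row of level $t_i$, and let $x_i=\pi(u_i)$.
We claim the following.
\begin{itemize}
\item[($\ast$)] For $a<b$, no signed position strictly between $x_a$ and $x_b$ has its letter in $(t_b,t_r]$.
\end{itemize}

Suppose that $x$ is such a signed position, with letter $t$.
If $t$ is a fork, then $|x|=j(t)$ exceeds both $|x_a|$ and $|x_b|$, so $x$ is not between them.
If $t$ is ordinary, then $q\in C_{t+1}$ and $u_a,u_b\notin C_t$.
By Lemma \ref{lem:inside}(2), the point of position $x$ in the row of $C_t$ is inside the triangle $qu_au_b$.
This contradiction proves ($\ast$).

By ($\ast$), no $x_i$ lies between two earlier terms.
So each $x_i$ with $i\geq2$ is either larger than all the earlier terms or smaller than all of them.
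The terms of the first kind, together with $x_1$, form an increasing sequence.
Split it into its negative part and its positive part.
By ($\ast$), the absolute values in each part form a staircase of $w$.
So this sequence has length at most $2\lambda$.
The same holds for the terms of the second kind, and $r\leq 4\lambda$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realize}]
The set $P$ has $2^f$ leaves, and it is $12L$-convex by Lemma \ref{lem:triangle}.
Let $H$ be a hole, and let $C$ be the smallest cluster containing it.
Lemma \ref{lem:arm} applies to every child of $C$.
The cluster $C$ consists either of a row and one child, or of two children.
In both cases $|H|\leq 2(24\lambda+12)$.
\end{proof}

Applying Theorem \ref{thm:realize} and Lemma \ref{lem:nest} with $U=I_B$ and with $U=T_j$ gives two families of point sets.

\begin{corollary}
\label{cor:two}
Let $h\geq1$ and $B\geq2$.
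\begin{enumerate}
\item There is a $24h$-convex set of at least $2^{B^h}$ points in which every hole has at most $96hB+24$ vertices.
\item If $B+1$ is a power of two, there is a $24hB^2$-convex set of at least $2^{B^h}$ points in which every hole has at most $288h+24$ vertices.
\end{enumerate}
\end{corollary}

The two theorems of the introduction now follow by choosing the parameters.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Theorem \ref{thm:valtr}, because
\[
\binom{k+n}{k+2}=\binom{k+n}{k}\frac{n(n-1)}{(k+1)(k+2)}\leq\binom{k+n}{k}\binom{n+2}{2}\leq\binom{k+n}{k}^2.
\]

For the lower bound, let $\mu=\min\{k,n\}$ and $\rho=\max\{k,n\}/\mu$.
Let $h=\lfloor \mu/400\rfloor$, so that $h\geq\mu/800$.

If $k\leq n$, apply Corollary \ref{cor:two}(1) with $B=\lfloor2\rho\rfloor$.
The resulting set is $k$-convex, and its holes have at most $0.48n+24<n$ vertices.

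If $k>n$, apply Corollary \ref{cor:two}(2) with the largest $B\leq4\sqrt{\rho}$ for which $B+1$ is a power of two.
Then $B\geq3$, and $2B+1>4\sqrt\rho$ gives $B\geq\sqrt\rho$.
The resulting set is $k$-convex because $24hB^2\leq0.96k$, and its holes have at most $0.72n+24<n$ vertices.

In both cases we have $\log N(k,n)\geq B^h$ with $B\geq2$ and $B^2\geq\rho$.
Therefore
\[
\binom{k+n}{k}\leq(2e\rho)^{\mu}\leq B^{5\mu}\leq (B^h)^{4000},
\]
which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tradeoff}]
Take the smallest $B\geq(\log N)^{1/h}$ for which $B+1$ is a power of two.
Then $3\leq B\leq3(\log N)^{1/h}$.
Corollary \ref{cor:two}(2) gives a set of at least $N$ points with the required bounds.
Deleting a vertex of the convex hull creates no new hole and adds no point to any triangle.
Repeat this until exactly $N$ points remain.
\end{proof}

For $n\leq6$, the number $N(k,n)$ is bounded independently of $k$.
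Theorem \ref{thm:tradeoff} shows that $\log N(k,n)$ grows like a power of $k$ for every fixed $n\geq313$.
Our construction does not reach the smaller values of $n$, and we expect that the same behavior begins as soon as Horton's sets exist.

\begin{conjecture}
There is a constant $c>0$ such that $\log N(k,7)\geq k^c$ for all sufficiently large $k$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{BDV}
A.~Bialostocki, P.~Dierker, and B.~Voxman.
Some notes on the Erd\H{o}s--Szekeres theorem.
\emph{Discrete Math.}, 91:231--238, 1991.

\bibitem{Cerny}
J.~\v{C}ern\'y.
A simple proof for open cups and caps.
\emph{European J. Combin.}, 29:218--226, 2008.

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.}, 2:463--470, 1935.

\bibitem{Gerken}
T.~Gerken.
Empty convex hexagons in planar point sets.
\emph{Discrete Comput. Geom.}, 39:239--272, 2008.

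\bibitem{Horton}
J.~D. Horton.
Sets with no empty convex 7-gons.
\emph{Canad. Math. Bull.}, 26:482--484, 1983.

\bibitem{KPT}
G.~K\'arolyi, J.~Pach, and G.~T\'oth.
A modular version of the Erd\H{o}s--Szekeres theorem.
\emph{Studia Sci. Math. Hungar.}, 38:245--259, 2001.

\bibitem{KL}
G.~Kun and G.~Lippner.
Large empty convex polygons in $k$-convex sets.
\emph{Period. Math. Hungar.}, 46:81--88, 2003.

\bibitem{Nicolas}
C.~M. Nicol\'as.
The empty hexagon theorem.
\emph{Discrete Comput. Geom.}, 38:389--397, 2007.

\bibitem{Valtr92}
P.~Valtr.
Convex independent sets and 7-holes in restricted planar point sets.
\emph{Discrete Comput. Geom.}, 7:135--152, 1992.

\bibitem{Valtr02}
P.~Valtr.
A sufficient condition for the existence of large empty convex polygons.
\emph{Discrete Comput. Geom.}, 28:671--682, 2002.

\bibitem{Valtr07}
P.~Valtr.
Open caps and cups in planar point sets.
\emph{Discrete Comput. Geom.}, 37:565--576, 2007.

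\bibitem{VLK}
P.~Valtr, G.~Lippner, and G.~K\'arolyi.
Empty convex polygons in almost convex sets.
\emph{Period. Math. Hungar.}, 55:121--127, 2007.

\bibitem{Wilber}
R.~Wilber.
Lower bounds for accessing binary search trees with rotations.
\emph{SIAM J. Comput.}, 18:56--67, 1989.

\end{thebibliography}

\end{document}
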